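# WZW models with conformally flat or conformally Einstein spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine all WZW models, in every dimension $n\ge4$ and every signature, whose spacetime metric is locally conformal to an Einstein metric, and all those whose metric is conformally flat. This settles the cases left undecided by Francis-Staite and Leistner. The list contains a new infinite family of conformally Ricci-flat models, selected by a sum rule for $sl(2)$ spins. We give the conformal factor and the flat coordinates in closed form. Among the models whose classical and exact metrics are both conformally flat, only the one based on the extended de Sitter group has a central charge different from its dimension.

&nbsp;

Non-semisimple groups have been a source of exact string backgrounds since Nappi and Witten [1] obtained a plane wave from the centrally extended 2D Poincaré algebra. Ren [2] treated the extended de Sitter algebra

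$$[J,P_a]=\epsilon_{ab}P_b,\qquad [P_a,P_b]=\epsilon_{ab}(-\Lambda J+T),\qquad T\ \text{central},\tag{1}$$

which for $\Lambda\ne0$ is $sl(2,\mathbb R)\oplus\mathbb R$ or $su(2)\oplus\mathbb R$. The main results of [2] are an explicitly conformally flat form of the metric and the exact central charge. Here we find every WZW model that has such a form. We do so by solving a wider problem, that of finding every model whose metric is conformal to an Einstein metric.

The closest earlier work is by Francis-Staite and Leistner [3]. It is based on the description of metric Lie algebras by double extensions [4], which we recall below. They settled the simple algebras and the indecomposable algebras with one or two time directions. They also showed that double extensions of abelian algebras by $\mathbb R$ are conformally Einstein, and that double extensions by a simple algebra other than $su(2)$ or $sl(2,\mathbb R)$ are not. They left undecided the double extensions by these two algebras and the general double extension by $\mathbb R$, and remarked that there might be no general pattern in higher signature. We shall see that there is one, and that it can be read off from the Killing form.

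Let $G$ be a real Lie group of dimension $n\ge4$ with Lie algebra $\mathfrak g$. A WZW model is specified by an invariant, symmetric, non-degenerate form $\Omega=\langle\,,\rangle$ on $\mathfrak g$, in which we absorb the level. Its metric is $ds^2=\langle g^{-1}dg,g^{-1}dg\rangle$. On left invariant vector fields

$$\nabla_XY=\tfrac12[X,Y],\qquad R(X,Y)Z=-\tfrac14[[X,Y],Z],\qquad \langle X,{\rm Ric}\,Y\rangle=-\tfrac14K(X,Y),\tag{2}$$

where $K(X,Y)={\rm tr}\,{\rm ad}_X{\rm ad}_Y$. The curvature is covariantly constant, and spheres have positive curvature in our convention. With $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$, the Schouten tensor $S$ and the Weyl tensor $W$ are defined by

$${\rm Ric}=(n-2)S+{\rm tr}\,S,\qquad R(X,Y)=W(X,Y)+SX\wedge Y+X\wedge SY.\tag{3}$$

Since $K$ is invariant, $S$ commutes with every ${\rm ad}_X$. Its kernel, image and eigenspaces are therefore ideals. Throughout, $\mathfrak s$ and $\mathfrak s'$ stand for $su(2)$ or $sl(2,\mathbb R)$, $\mathfrak e$ is a semisimple algebra of dimension $m$, and $\kappa$ is a non-zero real constant. All conformal properties are meant locally.

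Our first result is that *the metric is conformally Einstein if and only if one of the following holds:*

- **(E0)** $K$ is a multiple of $\Omega$, possibly zero, so that the metric is already Einstein.
- **(E1)** $\mathfrak g=\mathfrak e\oplus\mathbb R$, and $\Omega$ is proportional to $K_{\mathfrak e}$ on $\mathfrak e$.
- **(E2)** $\mathfrak g=\mathfrak e\oplus\mathfrak s$ and $\Omega=\frac{\kappa}{m-1}K_{\mathfrak e}\oplus\left(-\frac\kappa2K_{\mathfrak s}\right)$.
- **(E3)** $\mathfrak g=sl(2,\mathbb C)$, regarded as a real algebra, and $\Omega$ is proportional to the imaginary part of the complex Killing form.
- **(E4)** $K$ has rank one.
- **(E5)** $n>4$, and there is a homomorphism $\pi$ of $\mathfrak g$ onto $\mathfrak s$ with $K(X,Y)=\frac{n-2}{2}K_{\mathfrak s}(\pi X,\pi Y)$.

The last two conditions do not involve $\Omega$ at all. Our second result is that *the metric is conformally flat if and only if one of the following holds:*

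- **(F0)** $[[\mathfrak g,\mathfrak g],\mathfrak g]=0$, so that the metric is flat.
- **(F1)** $\mathfrak g=\mathfrak s\oplus\mathbb R$, with any $\Omega$. This is the model of [2].
- **(F2)** $\mathfrak g=\mathfrak s\oplus\mathfrak s'$ and $\Omega=\kappa K_{\mathfrak s}\oplus(-\kappa K_{\mathfrak s'})$.
- **(F3)** The model is (E3).
- **(F4)** $\mathfrak g=\mathbb RJ\oplus\mathfrak h\oplus\mathbb RT$, where $\mathfrak h$ is orthogonal to $J$ and $T$, the generator $T$ is central and null, $\langle J,T\rangle=1$, and $\langle J,J\rangle=b$ is arbitrary. For $x,y\in\mathfrak h$ the brackets are $[J,x]=Dx$ and $[x,y]=\langle Dx,y\rangle T$, with $D$ antisymmetric and $D^2=\pm1$.
- **(F5)** $\mathfrak g=\mathfrak s\ltimes\mathfrak s^*$, with $a=0$ in the family of metrics

$$\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)+aK_{\mathfrak s}(X,Y).\tag{4}$$

Several entries are known. The sufficiency of (E1) and (E2) is an instance of known results on products of Einstein spaces [5], (E3) is in [3], and (F0) is in [6]. Conformally flat symmetric spaces were studied in [7], and the second list says which of them are group manifolds. What is new is the completeness of the lists, the case (E4) for general algebras, and the case (E5).

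We begin by reducing the problem to algebra, in a way that applies to any spacetime with covariantly constant curvature. The metric $\sigma^{-2}ds^2$ is Einstein exactly when $V=\nabla\sigma$ obeys

$$\nabla_XV=\rho X-\sigma SX\tag{5}$$

for some function $\rho$. The Schouten tensor of the new metric is then $\sigma\rho-\frac12\langle V,V\rangle$ times the identity [8]. Differentiating Eq. (5), antisymmetrizing, and using Eq. (3) with $\nabla S=0$, one finds

$$W(X,Y)V=-(X\wedge Y)(\nabla\rho+SV).$$

As $W$ is traceless, both sides vanish:

$$\nabla\rho=-SV,\qquad W(X,Y)V=0.\tag{6}$$

Solutions of Eq. (5) are thus the parallel sections of the tractor connection [8]

$$\mathcal D_X(\sigma,V,\rho)=\big(X\sigma-\langle X,V\rangle,\ \ \nabla_XV-\rho X+\sigma SX,\ \ X\rho+\langle SX,V\rangle\big).\tag{7}$$

When $\nabla S=0$, the curvature of this connection sends $(\sigma,V,\rho)$ to $(0,W(X,Y)V,0)$.

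We claim that *a metric with $W\ne0$ is conformally Einstein if and only if there is a real constant $\gamma$ such that*

$$S^2=\gamma^2,\qquad W(X,Y)(S-\gamma)=0\quad\text{for all }X,Y.\tag{8}$$

For groups, the first equation refines the Bach flatness condition of [3]. The second strengthens the Weyl nullity condition of [3,9].

To prove necessity, let $\sigma$ be a nowhere vanishing solution on a connected open set. Differentiating $W(X,Y)V=0$ and using Eq. (5) gives $W(X,Y)(S-\gamma)=0$ with $\gamma=\rho/\sigma$. Because $W\neq0$, at most one number $\gamma$ has this property at a given point. Because $W$ and $S$ are parallel, it is the same number at every point. Hence $\rho=\gamma\sigma$ with $\gamma$ constant, and Eq. (6) becomes $(S+\gamma)V=0$. One more derivative gives $(S+\gamma)(S-\gamma)=0$.

To prove sufficiency, consider the triples $(\sigma,V,\gamma\sigma)$ with $V$ in the image of $S-\gamma$. (For $\gamma=0$, subbundles of this kind appear in [10].) Such $V$ obey $SV=-\gamma V$, so Eq. (7) preserves this subbundle. The curvature vanishes on it by Eq. (8). There is therefore a local parallel section equal to $(1,0,\gamma)$ at the identity. Along the geodesic $e^{tX}$, Eq. (5) gives $\ddot\sigma=-\langle X,(S-\gamma)X\rangle\sigma$ with a constant coefficient, so that

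$$\sigma(e^X)=\cos\sqrt{\langle X,(S-\gamma)X\rangle}.\tag{9}$$

The metric $\sigma^{-2}ds^2$ has Einstein constant $2(n-1)\gamma$. By homogeneity the same construction works near every point, and the claim is proved.

Equation (8) also holds when $W=0$, provided we allow imaginary $\gamma$. Indeed $\nabla S=0$ implies that $S$ commutes with $R(X,Y)$, which for $W=0$ reads

$$\langle Y,Z\rangle S^2X+\langle S^2X,Z\rangle Y-\langle S^2Y,Z\rangle X-\langle X,Z\rangle S^2Y=0 .$$

Contracting $Y$ with $Z$ gives $nS^2={\rm tr}\,S^2$. We complexify $\mathfrak g$ when $\gamma$ is imaginary.

We now solve Eq. (8) on a Lie algebra. Assume $S^2=\gamma^2$, and put

$$B=S-\gamma,\qquad \beta(X,Y)=\langle X,BY\rangle.$$

Then $SB=-\gamma B$, and $B$ commutes with the adjoint action. Equations (2) and (3) give

$$W(X,Y)BZ=B\Big(-\tfrac14[[X,Y],Z]-\beta(Y,Z)X+\beta(X,Z)Y\Big).\tag{10}$$

The form $\beta$ is non-degenerate on the quotient algebra $\mathfrak q=\mathfrak g/\ker B$, whose dimension we call $d$. The second condition in Eq. (8) says precisely that

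$$-\tfrac14[[X,Y],Z]=\beta(Y,Z)X-\beta(X,Z)Y\qquad\text{in }\mathfrak q.\tag{11}$$

This is no condition if $d\le1$. If $d\ge2$, the trace over $X$ gives $K_{\mathfrak q}=-4(d-1)\beta$, so $\mathfrak q$ is semisimple. Moreover, the right side defines an injective map from $\Lambda^2\mathfrak q$ to the endomorphisms of $\mathfrak q$, while the left side depends only on $[X,Y]$. Hence $d(d-1)/2\le d$, and so $d=3$. Conversely, every three-dimensional simple algebra obeys $[[X,Y],Z]=\frac12\big(K(Y,Z)X-K(X,Z)Y\big)$. Thus Eq. (11) is equivalent to

$$d\le1,\qquad\text{or}\qquad \mathfrak q\ \text{is simple},\quad d=3,\quad \beta=-\tfrac18K_{\mathfrak q}.\tag{12}$$

Suppose first that $\gamma\ne0$. Then $\mathfrak g$ is the orthogonal sum of the ideals $\mathfrak g_\pm$ on which $S=\pm\gamma$. We have $\mathfrak q=\mathfrak g_-$, with $\beta=-2\gamma\Omega$ on it. Writing $m=n-d$, Eq. (3) shows that $S=\pm\gamma$ on $\mathfrak g_\pm$ is equivalent to

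$$K=-8\gamma(m-1)\,\Omega\ \ \text{on }\mathfrak g_+,\qquad K=8\gamma(d-1)\,\Omega\ \ \text{on }\mathfrak g_-.\tag{13}$$

In particular $\mathfrak g_+$ is semisimple unless $m=1$. For real $\gamma$, the value $d=0$ gives (E0) and $d=1$ gives (E1). The value $d=3$ gives (E1) again if $m=1$, and otherwise (E2) with $\kappa=-1/(8\gamma)$. Conversely, (E1) and (E2) satisfy Eqs. (12) and (13) for a suitable real $\gamma$.

Still with $\gamma\neq0$, we have $W=0$ exactly when Eq. (8) holds for both $\gamma$ and $-\gamma$. Each of $\mathfrak g_\pm$ then has dimension at most three, and $n\ge 4$ leaves the pairs of dimensions $(3,1)$ and $(3,3)$. For real $\gamma$ these are (F1) and (F2). For imaginary $\gamma$ the ideals $\mathfrak g_\pm$ are complex conjugates, so both are $sl(2,\mathbb C)$. Projection onto $\mathfrak g_-$ identifies the real algebra with $sl(2,\mathbb C)$, and $\Omega=2\,{\rm Re}\,(K_{\mathfrak g_-}/16\gamma)$. This is (E3). Conversely, (F1), (F2) and (F3) satisfy Eqs. (12) and (13) for both signs of $\gamma$, so they are conformally flat.

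Suppose next that $\gamma=0$. The condition $S^2=0$ is equivalent to ${\rm Ric}^2=0$, since either one forces the trace to vanish. It implies

$$\beta=-\frac{K}{4(n-2)},\qquad \mathfrak q=\mathfrak g/\ker K .$$

The values $d=0,1,3$ in Eq. (12) now give (E0), (E4) and (E5). In the last case $n\ge6$, because the image of $S$ is null and three-dimensional.

For the converse we must show that (E4) and (E5) imply ${\rm Ric}^2=0$. This means that the ideal $\mathfrak i={\rm im\,Ric}=(\ker K)^\perp$ lies in $\ker K$.

In case (E4) the quotient $\mathfrak g/\ker K$ is abelian, so $\mathfrak i$ is orthogonal to $[\mathfrak g,\mathfrak g]$. By invariance of $\Omega$ it is central, and central elements lie in $\ker K$.

In case (E5) we have $\ker K=\ker\pi$, and $\pi(\mathfrak i)$ is either $0$ or $\mathfrak s$. If it were $\mathfrak s$, then $\mathfrak g$ would be the direct sum of the ideals $\mathfrak i\cong\mathfrak s$ and $\ker\pi$. This would give $K=K_{\mathfrak s}$ on $\mathfrak i$, and hence $n=4$, which is excluded. So $\pi(\mathfrak i)=0$, and the proof of the first list is complete.

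The algebras (E4) and (E5) can be described constructively. In both cases $\mathfrak i$ is a null ideal, and $\mathfrak q=\mathfrak g/\mathfrak i^\perp$ lifts to a subalgebra, trivially for $\mathfrak q=\mathbb R$ and by Levi's theorem for $\mathfrak q=\mathfrak s$. Under these two hypotheses $\mathfrak g$ is a double extension [4],

$$\mathfrak g=\mathfrak q\oplus\mathfrak h\oplus\mathfrak q^*,\qquad \mathfrak q^*=\mathfrak i,\qquad \mathfrak h=(\mathfrak q\oplus\mathfrak i)^\perp\cong\mathfrak i^\perp/\mathfrak i .$$

Here $\mathfrak h$ is a metric Lie algebra on which $\mathfrak q$ acts by antisymmetric derivations $\delta_X$. For $X\in\mathfrak q$ and $x,y\in\mathfrak h$,

$$[X,x]=\delta_Xx,\qquad [x,y]=[x,y]_{\mathfrak h}+\langle\delta_{(\cdot)}x,y\rangle ,$$

where the last term lies in $\mathfrak q^*$. The algebra $\mathfrak q$ acts on $\mathfrak q^*$ by the coadjoint action, and $\mathfrak q^*$ commutes with $\mathfrak h\oplus\mathfrak q^*$. The metric consists of that of $\mathfrak h$, the pairing of $\mathfrak q$ with $\mathfrak q^*$, and an arbitrary invariant form on $\mathfrak q$. Any such data define a metric Lie algebra. Its Killing form vanishes on $\mathfrak q^*$, and the other components are [11]

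$$K(x,y)=K_{\mathfrak h}(x,y),\qquad K(X,x)={\rm tr}_{\mathfrak h}\,\delta_X{\rm ad}_x,\qquad K(X,Y)=2K_{\mathfrak q}(X,Y)+{\rm tr}_{\mathfrak h}\,\delta_X\delta_Y.\tag{14}$$

The algebras (E4) are therefore the double extensions by a single derivation $D$ with

$$K_{\mathfrak h}=0,\qquad {\rm tr}\,D\,{\rm ad}_x=0\ \ \text{for all }x\in\mathfrak h,\qquad {\rm tr}\,D^2\ne0.\tag{15}$$

The first two conditions hold for every nilpotent $\mathfrak h$, because $D$ preserves the lower central series and ${\rm ad}_x$ maps each of its terms into the next.

The algebras (E5) are the double extensions by $\mathfrak s$ with $K_{\mathfrak h}=0$ and ${\rm tr}\,\delta_X\delta_Y=\frac12(\dim\mathfrak h)K_{\mathfrak s}(X,Y)$. The mixed component in Eq. (14) then vanishes automatically. Indeed $K_{\mathfrak h}=0$ makes $\mathfrak h\oplus\mathfrak s^*$ the radical, which is $K$-orthogonal to $[\mathfrak g,\mathfrak g]\supset\mathfrak s$. Let spin $j$ occur $n_j$ times in the complexification of $\mathfrak h$. The trace form of spin $j$ is $\frac16j(j+1)(2j+1)K_{\mathfrak s}$, so the conditions become

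$$K_{\mathfrak h}=0,\qquad \sum_j n_j\,(2j+1)\,\big[\,j(j+1)-3\,\big]=0.\tag{16}$$

In words, the Casimir operator must average to 3 over $\mathfrak h$. The example $\mathfrak h=\mathbb R^3$ examined in [3] violates this rule, in agreement with the negative result found there.

The simplest solution of Eq. (16) is $\mathfrak h=0$. It shows that all the metrics (4) are conformally Ricci-flat. For an infinite family, take $\mathfrak s=su(2)$ and an integer $j\ge2$. Let $\mathfrak h$ be abelian and Euclidean, consisting of one multiplet of spin $j$ and $\frac13(2j+1)(j^2+j-3)$ multiplets of spin one. Then

$$n=6+(2j+1)(j^2+j-2)=26,\ 76,\ \dots\tag{17}$$

and there are three time directions. These algebras equal their own derived algebra and have a simple Levi factor. A direct sum decomposition would have a solvable summand equal to its own derived algebra, so they are indecomposable.

In cases (E2) and (E5) the function (9) has a simple meaning. By Eq. (12) the expression under the root is $-\frac18K_{\mathfrak s}(\pi X,\pi X)$, where $\pi$ is the projection onto $\mathfrak s$. Hence

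$$\sigma(g)=\tfrac12\,{\rm Tr}\,\pi(g),\tag{18}$$

with the trace taken in the spin one-half representation. In case (E5) the metric $ds^2/({\rm Tr}\,\pi(g))^2$ is Ricci-flat.

To finish the second list we must decide when $W=0$ for $\gamma=0$. If $d=0$, then $S=0$ and $W=R$, which gives (F0).

If $d=1$, let $T$ span $\mathfrak i$ and let $J$ span $\mathfrak q$, with $\langle J,T\rangle=1$. Then $SX=\varepsilon\langle T,X\rangle T$ with $\varepsilon=-{\rm tr}\,D^2/4(n-2)\ne0$. For $x,y\in\mathfrak h$, Eqs. (2) and (3) give

$$W(x,J)J=-\tfrac14D^2x-\varepsilon x,\qquad W(x,y)J=\tfrac14D[x,y]_{\mathfrak h}.\tag{19}$$

So $W=0$ requires $D^2=-4\varepsilon$. Then $D$ is invertible, and $\mathfrak h$ must be abelian. Rescaling $J$ and $T$ yields (F4). Conversely, in (F4) one has ${\rm ad}_x=T\wedge Dx$. Therefore $R(J,x)=\varepsilon\,T\wedge x$, while $R(x,y)$ and $R(T,\cdot)$ vanish. This agrees with $SX\wedge Y+X\wedge SY$, so $W=0$.

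If $d=3$, then $W(X,Y)x=-\frac14\delta_{[X,Y]}x$ for $X,Y\in\mathfrak s$ and $x\in\mathfrak h$. So $W=0$ requires all spins to vanish, and Eq. (16) then forces $\mathfrak h=0$. For the metrics (4), Eq. (8) and the symmetries of $W$ show that $W$ vanishes whenever one of its four arguments lies in $\mathfrak s^*$. For $X,Y,Z\in\mathfrak s$, Eqs. (3) and (11) give

$$W(X,Y)Z=-a\big(K_{\mathfrak s}(Y,Z)\,SX-K_{\mathfrak s}(X,Z)\,SY\big).\tag{20}$$

As $S$ is injective on $\mathfrak s$, this vanishes only for $a=0$. We obtain (F5), and the proof of the second list is complete.

A single formula gives the explicitly conformally flat expression of all six families. Let $g=e^X$, and put $\omega_\pm^2=\langle X,(S\pm\gamma)X\rangle$. Then, near the identity,

$$ds^2=\sigma_0^2\,\langle dy,dy\rangle,\qquad \sigma_0=\cos\frac{\omega_++\omega_-}{2}\,\cos\frac{\omega_+-\omega_-}{2},\tag{21}$$

where the flat coordinates $y\in\mathfrak g$ are

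$$y=\frac1{2\gamma\sigma_0}\left[\frac{\sin\omega_+}{\omega_+}(S+\gamma)X-\frac{\sin\omega_-}{\omega_-}(S-\gamma)X\right].\tag{22}$$

Both expressions are even in $\gamma$, and so are real in case (F3) as well. For $\gamma=0$ they are understood as limits at fixed $S$. With $\omega^2=\langle X,SX\rangle$ these limits are

$$\sigma_0=\cos\omega,\qquad y=\frac{\tan\omega}{\omega}\,X+\frac{\omega-\tan\omega}{2\omega^3}\,\langle X,X\rangle\,SX.\tag{23}$$

To derive these formulas, note that the connection (7) is flat when $W=0$. Along $e^{tX}$ a parallel section obeys

$$\ddot\sigma=\langle X,X\rangle\rho-\langle X,SX\rangle\sigma,\qquad \ddot\rho=\gamma^2\langle X,X\rangle\sigma-\langle X,SX\rangle\rho .$$

Hence $\rho\mp\gamma\sigma$ oscillates with frequency $\omega_\pm$ and has initial velocity $-\langle(S\pm\gamma)X,V\rangle$. Let $I_0$ and $I_U$ be the parallel sections equal to $(1,0,0)$ and $(0,U,0)$ at the identity. Solving the oscillator equations, one finds that their first components are $\frac12(\cos\omega_++\cos\omega_-)=\sigma_0$ and $\sigma_0y_U$, where $y_U=\langle U,y\rangle$. The solutions depend continuously on the coefficient $\gamma^2$, which justifies Eq. (23).

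The pairing $\langle V,V'\rangle-\sigma\rho'-\sigma'\rho$ of two parallel sections is constant, by Eq. (7). Thus $I_0$ is null and orthogonal to every $I_U$, and the pairing of $I_U$ with $I_{U'}$ is $\langle U,U'\rangle$. At any point, $I_U-y_UI_0$ has first component zero and middle component $\sigma_0\nabla y_U$. Pairing two such triples gives

$$\sigma_0^2\,\langle\nabla y_U,\nabla y_{U'}\rangle=\langle U,U'\rangle ,$$

which is Eq. (21).

For $AdS_3\times\mathbb R$ of unit radius, $\omega_\pm$ are the coordinates $v$ and $\chi$ of [2], and Eq. (21) reproduces the conformal factor found there. For the Nappi–Witten wave, Eq. (23) gives the known function $\sigma_0=\cos(u/2)$.

We turn to the quantum theory. In the normalization of [2], the Sugawara tensor is $L_{ab}:\!J^aJ^b\!:$ with $L^{-1}=4\Omega-K$, which we assume to be non-degenerate [2,11]. (The form called $K^{ab}$ in [2] is minus ours.) The central charge, and the exact metric that one reads off from $L_0$, are

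$$c=4\,{\rm tr}\,L\Omega={\rm tr}\,(1+{\rm Ric})^{-1},\qquad \widetilde\Omega=\Omega-\tfrac14K.\tag{24}$$

For $\gamma=0$ the Ricci tensor is nilpotent and $c=n$. In particular, the first model in Eq. (17) has $c=26$. For $\gamma\ne0$, Eq. (13) gives

$$c=\frac{m}{1+2\gamma(m-1)}+\frac{d}{1-2\gamma(d-1)}.\tag{25}$$

The algebra (1) at level $k$ has $m=3$, $d=1$ and $\gamma=-\Lambda/8k$, and we recover the value $c=1+6k/(2k-\Lambda)$ of [2].

Since $\widetilde\Omega$ is an invariant metric on the same algebra, our two lists apply to it as well. The conditions (E0), (E1), (E4) and (E5) are unchanged by the shift. In case (E2), write $\Omega=a_{\mathfrak e}K_{\mathfrak e}\oplus a_{\mathfrak s}K_{\mathfrak s}$. The two coefficients are distinct and remain so after the shift. The required relation is $(m-1)a_{\mathfrak e}+2a_{\mathfrak s}=0$, and the shift changes its left side by $-(m+1)/4$. In case (E3) the shift adds a multiple of the real part of the complex Killing form. So in cases (E2) and (E3), which include (F2) and (F3), the exact metric is not conformally Einstein.

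In case (F4) the shift only changes $b$, and in case (F5) it takes $a=0$ to $a=-\frac12$. It follows that *the classical and exact metrics are both conformally flat precisely in the cases (F0), (F1) and (F4).* Of these, only (F1) has $c\ne n$.

In conclusion, a WZW spacetime of any dimension $n\ge4$ and any signature is conformally Einstein exactly in the cases (E0)–(E5), and conformally flat exactly in the cases (F0)–(F5). The conformal factors and flat coordinates are given by Eqs. (9) and (21)–(23). The double extensions left open in [3] are decided by Eqs. (14)–(16). We have not attempted to enumerate the algebras $\mathfrak h$ with vanishing Killing form that enter them, but for any given model the test requires only the Killing form and the metric. The extended de Sitter model is singled out as the only one that is conformally flat both classically and exactly while having a central charge different from its dimension.
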